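\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\bx}{\bm x}
\newcommand{\bb}{\bm b}
\newcommand{\bc}{\bm c}
\newcommand{\be}{\bm e}
\newcommand{\bg}{\bm g}
\newcommand{\bh}{\bm h}
\newcommand{\bs}{\bm s}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bz}{\bm z}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bC}{\bm C}
\newcommand{\bP}{\bm P}
\newcommand{\bW}{\bm W}
\newcommand{\bth}{\bm\theta}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\hbb}{\hat{\bm b}}
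\newcommand{\mL}{\mathcal L}
\newcommand{\mB}{\mathcal B}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\title{Universal asymptotics of resampling with general weights\\ in robust and logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several unregularized M-estimators are fitted on reweighted copies of one dataset whose dimension $p$ is proportional to its size $n$. Bellec and Koriyama found the limiting correlation between such estimators for Gaussian covariates, smooth strictly convex losses and subsampling without replacement. We remove these three restrictions together. The covariates need only have independent standardized entries with uniformly integrable squares. The Lipschitz convex loss may have kinks and affine pieces, as the absolute, quantile and hinge losses do. The weights may be any nonnegative array with a limiting distribution, which includes the bootstrap. We obtain the limiting correlations and the joint empirical laws of the fitted values and of the coordinates. For differentiable losses we give a consistent risk estimate that uses no Hessian.

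The case of a single estimator shows that the Sur--Cand\`es asymptotics of the unpenalized logistic MLE are universal for delocalized signals. We also prove that the average of two suitably subsampled least absolute deviation estimators has smaller limiting error than the full-data estimator, for every ratio $n/p>1$ and every noise law without an atom at zero. The same holds for the Huber loss when the noise scale is large.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the joint behavior of robust and logistic regression estimators that share their data and differ in the weight they give to each observation.

\subsection{M-estimation with proportional dimension}

We observe iid pairs $(\bx_i,y_i)_{i\in[n]}$ with $\bx_i\in\R^p$, and we let $n,p\to\infty$ with $n/p\to\delta\in(1,\infty)$. The covariates satisfy the following condition throughout.

\begin{assumption}\label{as:design}
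The coordinates of $\bx_1$ are independent, with mean $0$ and variance $1$. Their laws may depend on $j$ and $n$, and
$\lim_{K\to\infty}\sup_{n,j}\E[x_{1j}^2\mathbb I\{|x_{1j}|>K\}]=0$.
\end{assumption}

For iid entries with a fixed law, this asks for no moment beyond the second. Covariates of the form $\bm\Sigma^{1/2}\bx_i$ with $\bm\Sigma$ invertible reduce to this case by the change of variable $\bb\mapsto\bm\Sigma^{1/2}\bb$.

Each response $y$ determines a convex loss $\ell_y:\R\to\R$. In robust regression $\ell_y(u)=\rho(y-u)$, and in logistic regression $\ell_y(u)=\log(1+e^u)-yu$.

\subsection{Bagging estimators trained on reweighted datasets}

Fix an integer $M\ge1$. Observation $i$ receives a weight vector $\bW_i=(W_{1i},\dots,W_{Mi})\in[0,\infty)^M$, and we set
\begin{equation}\label{eq:est}
\hbb_m\in\argmin_{\bb\in\R^p}\sum_{i=1}^nW_{mi}\,\ell_{y_i}(\bx_i^\top\bb),
\qquad \bar\bb=\frac1M\sum_{m=1}^M\hbb_m .
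\end{equation}
Minimizers need not be unique. Our results hold for every measurable choice.

\begin{assumption}\label{as:weights}
The array $(\bW_i)_{i\in[n]}$ is independent of the data. Its empirical distribution converges in probability, in the $2$-Wasserstein distance, to the law of a random vector $\bW=(W_1,\dots,W_M)$ with $\E\|\bW\|^2<\infty$. We write $q_m=\PP(W_m>0)$.
\end{assumption}

Independent subsamples of size $\lfloor qn\rfloor$ give iid Bernoulli$(q)$ limits $W_m$ when drawn without replacement, and iid Poisson$(q)$ limits when drawn with replacement. Indeed, in both cases two distinct rows of the array are asymptotically independent with these laws, and fourth moments are bounded. The $W_m$ may also be dependent or have different laws. This covers cross-validation folds, and the pair formed by a bootstrap replicate and the full-data estimator.

\subsection{Related work}

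The starting point is the work of Bellec and Koriyama \cite{BK24}. It treats \eqref{eq:est} for Gaussian covariates, subsampling without replacement, and losses with a continuous positive second derivative. Its authors support the extensions to the Huber loss and to non-Gaussian covariates by simulation, and they leave general weights for future work. Koriyama, Patil, Du, Tan and Bellec \cite{KPD24} allow separable convex penalties and losses with a Lipschitz derivative, including the Huber loss. Their theorems concern the linear model with Gaussian covariates and subsampling without replacement. Clart\'e et al.\ \cite{CVD24} treat iid weights with Gaussian covariates and a Ridge penalty. El Karoui and Purdom \cite{EKP18} showed that the bootstrap is unreliable in this regime. For the square loss, random matrix theory gives the risk of bagging beyond Gaussian designs \cite{PDK23}.

For a single estimator, universality is known in Ridge-penalized robust regression \cite{EK18,HS23} and in regularized logistic regression \cite{Han24}. Han \cite{Han24} poses the unpenalized logistic MLE as an open question; see also \cite[Section 6.2]{Ste26}. The recent papers \cite{YLTL26,ZLTL26} allow dependent coordinates, but they need a smooth loss and a strongly convex or Lasso penalty. Montanari and Saeed \cite{MS22} prove universality of the minimum value for sub-Gaussian designs, provided that some minimizer is delocalized. Our results need no penalty and no curvature, and we never bound $\|\hbb_m\|_\infty$. They do not cover penalized estimators.

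Several of our tools come from earlier work.
\begin{itemize}
\item The correlation equation, and its analysis through the derivative, follow \cite{BK24}.
\item The scalar system is solved through a convex program in a Hilbert space, as in \cite{MRSY19,BK23,KB25}.
\item Our Gaussian construction is a form of approximate message passing started at its fixed point \cite{DM16,SC19}, with coupled trajectories as in \cite{CVD24}. It is justified by the conditioning method of \cite{Bol14,BM11}.
\item Lemma~\ref{lem:lindeberg} adapts the polynomial approximation method of \cite{MS22}.
\item Setting aside the few large coordinates of a vector before a Lindeberg exchange is a device used in \cite{OT18}.
\end{itemize}
The additional step is to show that all near-minimizers, delocalized or not, have almost the same norm. They form a convex set, so they are close to each other, and it is enough to describe one of them.

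\subsection*{Organization}
Sections~\ref{sec:robust} and~\ref{sec:logistic} state the results for robust and logistic regression. Section~\ref{sec:proof} derives both from two propositions. These are proved in Section~\ref{sec:aux}, together with the lemmas they need.

\subsection*{Notation}
The Euclidean norm is $\|\cdot\|$, and $\to^P$ is convergence in probability. ``With high probability'' means with probability tending to one. We put $x_-=\max(-x,0)$. For a convex $f:\R\to\R$, we write $f^*$ for its conjugate, $\partial f$ for its subdifferential, and $\prox[f](x)=\argmin_u\{f(u)+(x-u)^2/2\}$. The Moreau envelope is $\env_\lambda f(x)=\min_u\{f(u)+(x-u)^2/(2\lambda)\}$, with $\env_0f=f$.

\section{Robust regression}\label{sec:robust}

\begin{assumption}\label{as:robust}
Assumptions~\ref{as:design} and~\ref{as:weights} hold, and $q_m\delta>1$ for all $m$. The responses are $y_i=\bx_i^\top\bbeta^*+\eps_i$, where the $\eps_i$ are independent of the covariates and are iid copies of a variable $\eps$ with $\PP(\eps\ne0)>0$. The loss is $\ell_y(u)=\rho(y-u)$, where $\rho$ is convex and $1$-Lipschitz, $\argmin\rho=\{0\}$, and $\rho$ is almost surely differentiable at $\eps$.
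\end{assumption}

The last condition says that the noise has no atom at a kink of $\rho$. Without it, exact recovery of $\bbeta^*$ can occur \cite{BK23}. The assumption covers the Huber loss with any nonzero noise, and the absolute and quantile losses when $\PP(\eps=0)=0$. No moment of $\eps$ is required.

\subsection{A review of the Gaussian theory}

For Gaussian covariates and unit weights, $\|\hbb_m-\bbeta^*\|^2$ converges to a constant $\sigma^2$ determined by two equations in two unknowns \cite{EKB13,DM16,TAH18}. The error of $\bar\bb$ also involves the cross terms $(\hbb_m-\bbeta^*)^\top(\hbb_{m'}-\bbeta^*)$. For independent subsamples of proportion $q<1$ and $\rho\in C^2$ with $0<\rho''\le1$, it is shown in \cite{BK24} that these converge to $\sigma^2\eta$, where $\eta$ is the fixed point of a $q$-Lipschitz map. That paper also finds the limiting law of a pair of fitted values, and it estimates $\sigma^2$ and $\eta$ by a formula involving the inverse Hessian.

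\subsection{A first look at the limiting equations}

Let $Y=\eps$, the limiting weight vector $\bW$, and $G\sim N(0,1)$ be independent. Given $\sigma_m,\gamma_m>0$, define the random functions
\begin{equation}\label{eq:uH}
u_m(g)=\prox[\gamma_mW_m\ell_Y](\sigma_mg),\qquad H_m(g)=\sigma_mg-u_m(g).
\end{equation}
The parameters are chosen to solve
\begin{equation}\label{eq:sys}
\delta\E[H_m(G)^2]=\sigma_m^2,\qquad \delta\E[GH_m(G)]=\sigma_m .
\end{equation}
Lemma~\ref{lem:exist} shows that there is exactly one solution. The map $g\mapsto(u_m(g),H_m(g)/\gamma_m)$ is a continuous parametrization of the whole graph of $\partial(W_m\ell_Y)$. In particular, with $\mathrm{Lip}$ denoting the Lipschitz constant,
\begin{equation}\label{eq:sup}
\sup_g|H_m(g)|=\gamma_mW_m\,\mathrm{Lip}(\ell_Y).
\end{equation}
The correlation between estimators $m$ and $m'$ will solve
\begin{equation}\label{eq:eta}
\eta=F_{mm'}(\eta),\qquad F_{mm'}(\eta)=\frac{\delta}{\sigma_m\sigma_{m'}}\E[H_m(G)H_{m'}(\tilde G)].
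\end{equation}
Here $(G,\tilde G)$ is a standard bivariate normal pair with correlation $\eta$, independent of the random functions $H_m,H_{m'}$. For independent Bernoulli$(q)$ weights, a factor $q^2$ comes out of the expectation and \eqref{eq:eta} becomes the equation of \cite{BK24}.

\subsection{Existence and uniqueness of the limiting correlations}

With general weights, $F_{mm'}'$ need not be bounded away from $1$. The following weaker property is enough.

\begin{proposition}\label{prop:eta}
Equation \eqref{eq:eta} has a unique solution $\eta_{mm'}\in[-1,1]$, and the iterates of $F_{mm'}$ converge to it from any starting point. The matrix $(\eta_{mm'})$ is a correlation matrix. If $W_m$ and $W_{m'}$ have the same law and $\PP(W_m\ne W_{m'})>0$, then $\eta_{mm'}<1$.
\end{proposition}

\begin{proof}
The function $F=F_{mm'}$ is continuous. It maps $[-1,1]$ into itself by \eqref{eq:sys} and the Cauchy--Schwarz inequality. Let $D_m=H_m'/\sigma_m$, which exists almost everywhere and lies in $[0,1]$. Stein's formula and \eqref{eq:sys} give $\E D_m(G)=1/\delta$. For $|\eta|<1$, Gaussian integration by parts gives
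\begin{equation}\label{eq:Fprime}
F'(\eta)=\delta\E[D_m(G)D_{m'}(\tilde G)]=1-\delta\E[D_m(G)\{1-D_{m'}(\tilde G)\}].
\end{equation}
Since $H_{m'}$ is bounded, $D_{m'}<1$ on a set of positive Lebesgue measure. With positive probability, $D_m>0$ on a set of positive measure. The pair $(G,\tilde G)$ has a positive density, so $0\le F'<1$ on $(-1,1)$. Hence $\eta-F(\eta)$ is strictly increasing and has exactly one zero. As $F$ is nondecreasing, its iterates form a monotone sequence, whose limit is this zero.

We have $F_{mm}(1)=1$, so $\eta_{mm}=1$. Applying the maps $F_{mm'}$ entrywise to a correlation matrix produces a Gram matrix with unit diagonal. Iterating shows that $(\eta_{mm'})$ is a limit of correlation matrices.

Finally, weights with the same law have the same $(\sigma,\gamma)$. In that case $F(1)=1$ forces $H_m=H_{m'}$ almost surely, and then $W_m=W_{m'}$ by \eqref{eq:sup}.
\end{proof}

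From now on, $(G_1,\dots,G_M)$ is centered Gaussian with covariance $(\eta_{mm'})$ and is independent of the other limiting variables. We write $\bu^\star=(u_m(G_m))_{m\in[M]}$.

\subsection{Main results in robust regression}

\begin{theorem}\label{thm:robust}
Under Assumption~\ref{as:robust}, the minima in \eqref{eq:est} are attained with high probability, and the following hold.
\begin{enumerate}
\item[(i)] For all $m,m'$, we have $(\hbb_m-\bbeta^*)^\top(\hbb_{m'}-\bbeta^*)\to^P\sigma_m\sigma_{m'}\eta_{mm'}$.
\item[(ii)] The empirical distribution of $\bigl(\bW_i,\eps_i,(\bx_i^\top(\hbb_m-\bbeta^*))_{m}\bigr)$, $i\in[n]$, converges weakly in probability to the law of $(\bW,\eps,\bu^\star)$.
\item[(iii)] For any deterministic $1$-Lipschitz functions $\chi_j:\R^M\to[-1,1]$, which may depend on $n$,
\[
\frac1p\sum_{j=1}^p\Bigl\{\chi_j\bigl(\sqrt p\,(\hat b_{mj}-\beta_j^*)_m\bigr)-\E\chi_j\bigl((\sigma_mG_m)_m\bigr)\Bigr\}\to^P0 .
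\]
\item[(iv)] Suppose that the loss is differentiable, and let $\bpsi_m=(W_{mi}\ell_{y_i}'(\bx_i^\top\hbb_m))_{i\in[n]}$. Then
\begin{equation}\label{eq:etahat}
\hat\eta_{mm'}:=\frac{\bpsi_m^\top\bpsi_{m'}}{\|\bpsi_m\|\,\|\bpsi_{m'}\|}\to^P\eta_{mm'}.
\end{equation}
If moreover $W_m$ and $W_{m'}$ have the same law and $\PP(W_m\ne W_{m'})>0$, then
\begin{equation}\label{eq:sigmahat}
\frac{\|\hbb_m-\hbb_{m'}\|^2}{2(1-\hat\eta_{mm'})}\to^P\sigma_m^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. Suppose that the $W_m$ are iid and not constant, as for subsampling and the bootstrap. Writing $\sigma=\sigma_1$ and $\eta=\eta_{12}$, part (i) gives
\begin{equation}\label{eq:risk}
\|\bar\bb-\bbeta^*\|^2\to^P\sigma^2\{\eta+(1-\eta)/M\}.
\end{equation}
Part (iv) estimates this limit. The estimate differs from the one in \cite{BK24}, since it uses neither second derivatives nor a matrix inverse. Restricting part (ii) to the observations common to two subsamples gives the bivariate limit law of \cite{BK24}.

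Part (i) also identifies the bootstrap variance. For Poisson$(1)$ limiting weights and $(1-e^{-1})\delta>1$, the total variance $(M-1)^{-1}\sum_m\|\hbb_m-\bar\bb\|^2$ converges to $\sigma^2(1-\eta)$.

\subsection{When subsampling reduces the risk}

For $M$ independent subsamples of proportion $q\in(1/\delta,1)$, drawn without replacement, denote the limit \eqref{eq:risk} by $\mathcal R_M(q)$. Let $\mathcal R_{\rm full}$ be the limiting squared error of the full-data estimator. In \cite{BK24}, bagging the Huber estimator is found numerically to help for Student noise of large scale, and the generality of this effect is left open. Having access to the absolute loss lets us prove it.

\begin{theorem}\label{thm:gain}
Let $\delta>1$ and $\PP(\eps=0)=0$. There are constants $c>0$ and $q_0\in(1/\delta,1)$, depending only on $\delta$ and the law of $\eps$, such that the following hold for each $q\in(q_0,1)$.
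\begin{enumerate}
\item[(i)] If $\rho(t)=|t|$, then $\mathcal R_M(q)\le\mathcal R_{\rm full}-c(1-q)^{2/3}$ for all $M\ge2$.
\item[(ii)] Let $\rho$ be a differentiable loss as in Assumption~\ref{as:robust} with $\rho(t)/|t|\to1$ as $|t|\to\infty$, and let the noise be $\tau\eps$. There is $\tau_0$ such that $\mathcal R_M(q)<\mathcal R_{\rm full}$ for all $\tau\ge\tau_0$ and all $M\ge2$.
\end{enumerate}
\end{theorem}

Discarding a fraction $1-q$ of the data raises $\sigma^2$ by $O(1-q)$. Because of the kink, it lowers $\eta$ by at least a multiple of $(1-q)^{2/3}$, and this second effect dominates. In fixed dimension, the benefit of bagging for non-smooth procedures was analyzed in \cite{BY02}.

\section{Resampling with general weights in logistic regression}\label{sec:logistic}

\subsection{A review of the Gaussian theory}

Let $y_i\in\{0,1\}$ with $\PP(y_i=1\mid\bx_i)=\pi(\bx_i^\top\bth)$ for a unit vector $\bth$. The logistic model with signal $\bbeta^*=\nu\bth$ has $\pi(t)=1/(1+e^{-\nu t})$. Let $U\sim N(0,1)$ and $\PP(Y=1\mid U)=\pi(U)$, with $(U,Y)$, $\bW$ and $G\sim N(0,1)$ independent. Define $\delta_\infty$ by
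\begin{equation}\label{eq:threshold}
1/\delta_\infty=\inf_{t\in\R}\E\bigl[(G+t(2Y-1)U)_-^2\bigr].
\end{equation}
For Gaussian covariates, the logistic MLE exists with high probability if $\delta>\delta_\infty$, and it fails to exist with high probability if $\delta<\delta_\infty$ \cite{CS20}. Above the threshold it is described by three scalar equations \cite{SC19}, which have a unique solution \cite{KB25}. Correlations between subsampled MLEs are obtained in \cite{BK24}.

\subsection{Main results for logistic regression}

\begin{assumption}\label{as:logistic}
Assumptions~\ref{as:design} and~\ref{as:weights} hold, and $q_m\delta>\delta_\infty$ for all $m$. The link $\pi:\R\to(0,1)$ is Lipschitz, and $\|\bth\|_\infty\to0$. The loss is $\ell_y(u)=\varphi((2y-1)u)$, where $\varphi\ge0$ is convex, $1$-Lipschitz, and differentiable at $0$ with $\varphi'(0)<0$.
\end{assumption}

The logistic and hinge losses both qualify, and the link need not match the loss. For Gaussian covariates, the condition on $\|\bth\|_\infty$ can be arranged by a rotation. It cannot be dropped in general. If $\bth$ is a coordinate vector and the entries are Rademacher, then $\bx_i^\top\bth=\pm1$ and part (ii) below fails.

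We replace \eqref{eq:uH} and \eqref{eq:sys} by
\begin{gather}
u_m(g)=\prox[\gamma_mW_m\ell_Y](a_mU+\sigma_mg),\qquad H_m(g)=a_mU+\sigma_mg-u_m(g),\label{eq:uH2}\\
\delta\E[H_m(G)^2]=\sigma_m^2,\qquad\delta\E[GH_m(G)]=\sigma_m,\qquad\E[UH_m(G)]=0.\label{eq:sys2}
\end{gather}
By Lemma~\ref{lem:exist}, there is a unique solution $(a_m,\sigma_m,\gamma_m)\in\R\times(0,\infty)^2$. Identity \eqref{eq:sup}, Proposition~\ref{prop:eta} and its proof apply unchanged. They define $\eta_{mm'}$, $G_m$ and $\bu^\star$ as before. Put $\bP=\bm I_p-\bth\bth^\top$.

\begin{theorem}\label{thm:logistic}
Under Assumption~\ref{as:logistic}, the minima in \eqref{eq:est} are attained with high probability, and the following hold.
\begin{enumerate}
\item[(i)] For all $m,m'$, we have $\bth^\top\hbb_m\to^Pa_m$ and $\hbb_m^\top\bP\hbb_{m'}\to^P\sigma_m\sigma_{m'}\eta_{mm'}$.
\item[(ii)] The empirical distribution of $\bigl(\bW_i,\bx_i^\top\bth,y_i,(\bx_i^\top\hbb_m)_m\bigr)$, $i\in[n]$, converges weakly in probability to the law of $(\bW,U,Y,\bu^\star)$.
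\item[(iii)] Part (iii) of Theorem~\ref{thm:robust} holds with $a_m\theta_j$ in place of $\beta^*_j$.
\item[(iv)] Part (iv) of Theorem~\ref{thm:robust} holds as stated.
\end{enumerate}
\end{theorem}

Take $M=1$ and unit weights. Then the bias, the variance and the empirical law of the coordinates of the unpenalized logistic MLE are those found in \cite{SC19} for Gaussian covariates. This answers the question of \cite{Han24} for designs satisfying Assumption~\ref{as:design}, in the whole range $\delta>\delta_\infty$.

\section{Proof of the main results}\label{sec:proof}

\subsection{Common notation and two propositions}

We treat both models together. In robust regression, a translation lets us assume $\bbeta^*=0$, so that $y_i=\eps_i$. We then set $\bth=p^{-1/2}(1,\dots,1)^\top$ and $a_m=0$, and we let $U\sim N(0,1)$ be independent of $(\bW,Y,G)$. With these conventions, \eqref{eq:uH2} and \eqref{eq:sys2} hold in both models. Both models also have the following property:
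\begin{equation}\label{eq:P}
\text{$\ell_Y$ is not affine, and for each $a\in\R$ it is almost surely differentiable at $aU$.}
\end{equation}
For $a=0$, differentiability is assumed. For $a\ne0$, it holds because a convex function has countably many kinks, while $\eps-aU$ and $\pm aU$ have densities.

We next couple the weights with iid ones. Let $\bW_1',\dots,\bW_n'$ be iid copies of $\bW$, independent of everything else. The $2$-Wasserstein distance between the empirical distributions of the two arrays tends to zero in probability. It is attained by a permutation that depends only on the two arrays. After relabeling the observations by this permutation, the data are still iid and independent of both arrays, and
\begin{equation}\label{eq:couple}
\frac1n\sum_{i=1}^n\|\bW_i-\bW_i'\|^2\to^P0 .
\end{equation}
Write $\omega=(\bW,U,Y)$ and $\omega_i=(\bW_i',\bx_i^\top\bth,y_i)$. Let $L_m(u)=W_m\{\ell_Y(u)-\ell_Y(0)\}$, and let $L_{mi}$ be the same function built from $\omega_i$. Define
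\[
\mL_m(\bb)=\frac1n\sum_{i=1}^nL_{mi}(\bx_i^\top\bb),\qquad \mu_m=\E L_m(u_m(G)),\qquad r_m=(a_m^2+\sigma_m^2)^{1/2}.
\]
Call $f(\omega,\bu)$ \emph{admissible} if it is bounded, measurable, and Lipschitz in $(U,\bu)$ uniformly in $(\bW,Y)$. Given functions $\chi_j$ as in the theorems and a matrix $\bB$ with columns $\bb_1,\dots,\bb_M$, put
\[
\bar\chi(\bB)=\frac1p\sum_{j=1}^p\chi_j\bigl(\sqrt p\,(b_{mj}-a_m\theta_j)_m\bigr).
\]
This function is $1$-Lipschitz in the Frobenius norm.

The first proposition provides vectors that have all the required limits. The second shows that a vector with a different norm has a larger loss.

\begin{proposition}\label{prop:cand}
For every admissible $f$ and every family $(\chi_j)$, there is a random matrix $\bB^\circ=(\bb_1^\circ,\dots,\bb_M^\circ)$ with $\bth^\top\bb_m^\circ=a_m$ and $\|\bP\bb_m^\circ\|=\sigma_m$, such that
\begin{gather*}
\mL_m(\bb_m^\circ)\to^P\mu_m,\qquad (\bb_m^\circ)^\top\bP\bb_{m'}^\circ\to^P\sigma_m\sigma_{m'}\eta_{mm'},\\
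\frac1n\sum_{i=1}^nf(\omega_i,(\bB^\circ)^\top\bx_i)\to^P\E f(\omega,\bu^\star),\qquad
\bar\chi(\bB^\circ)-\frac1p\sum_{j=1}^p\E\chi_j((\sigma_mG_m)_m)\to^P0 .
\end{gather*}
\end{proposition}

\begin{proposition}\label{prop:shell}
For every $\epsilon\in(0,1)$ and every $m$, there is $\Delta>0$ such that, with high probability,
\[
\mL_m(\bb)\ge\mu_m+\Delta\quad\text{for all $\bb$ with $\|\bb\|\le r_m+1$ and $\bigl|\|\bb\|^2-r_m^2\bigr|\ge\epsilon$.}
\]
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:robust} and~\ref{thm:logistic}}

Fix $\epsilon$ and $m$. With high probability, the conclusion of Proposition~\ref{prop:shell} holds and $\mL_m(\bb_m^\circ)<\mu_m+\Delta/3$. On this event, let $\mL'$ be any convex function on $\R^p$ such that
\begin{equation}\label{eq:close}
\sup_{\|\bb\|\le r_m+1}|\mL'(\bb)-\mL_m(\bb)|\le\Delta/3 .
\end{equation}
Consider the convex set $\mathcal K=\{\bb:\mL'(\bb)\le\mL'(\bb_m^\circ)\}$. A point of $\mathcal K$ with $\|\bb\|\le r_m+1$ satisfies $\mL_m(\bb)<\mu_m+\Delta$, and hence $|\|\bb\|^2-r_m^2|<\epsilon$. So $\mathcal K$ does not meet the sphere of radius $r_m+1$. It contains $\bb_m^\circ$, so it lies inside that sphere. Thus $\mathcal K$ is compact and $\mL'$ attains its minimum. For $\bb\in\mathcal K$, the midpoint of $\bb$ and $\bb_m^\circ$ is in $\mathcal K$, and the parallelogram law gives
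\begin{equation}\label{eq:para}
\|\bb-\bb_m^\circ\|^2=2\|\bb\|^2+2\|\bb_m^\circ\|^2-4\Bigl\|\frac{\bb+\bb_m^\circ}2\Bigr\|^2\le8\epsilon .
\end{equation}

Now take $\mL'(\bb)=n^{-1}\sum_iW_{mi}\{\ell_{y_i}(\bx_i^\top\bb)-\ell_{y_i}(0)\}$. It differs from $\mL_m(\bb)$ by at most $n^{-1}\sum_i|W_{mi}-W_{mi}'|\,|\bx_i^\top\bb|$. By \eqref{eq:couple}, and by Lemma~\ref{lem:trunc}(a) applied conditionally on the weights, \eqref{eq:close} holds with high probability. Since $\epsilon$ is arbitrary,
\[
\|\hbb_m-\bb_m^\circ\|\to^P0 .
\]
Parts (i) and (iii) now follow from Proposition~\ref{prop:cand}. Lemma~\ref{lem:trunc}(a) also gives $n^{-1}\sum_i|\bx_i^\top(\hbb_m-\bb_m^\circ)|\to^P0$. Together with \eqref{eq:couple}, this yields the convergence in (ii) for every bounded Lipschitz test function.

For (iv), recall that a differentiable convex function is $C^1$. The function $W_mW_{m'}\ell_Y'(u_m)\ell_Y'(u_{m'})$ of $(\bW,Y,\bu)$ is therefore continuous. It is dominated by $\|\bW\|^2$, whose empirical mean converges to its expectation. Since $H_m=\gamma_mW_m\ell_Y'(u_m)$, part (ii) gives
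\[
\frac{\bpsi_m^\top\bpsi_{m'}}n\to^P\frac{\E[H_m(G_m)H_{m'}(G_{m'})]}{\gamma_m\gamma_{m'}}=\frac{\sigma_m\sigma_{m'}\eta_{mm'}}{\delta\gamma_m\gamma_{m'}} .
\]
This proves \eqref{eq:etahat}. If the two weights have the same law, then (i) gives $\|\hbb_m-\hbb_{m'}\|^2\to^P2\sigma_m^2(1-\eta_{mm'})$. If they are also not almost surely equal, then $\eta_{mm'}<1$ by Proposition~\ref{prop:eta}. This proves \eqref{eq:sigmahat}. \qed

\subsection{Proof of Theorem~\ref{thm:gain}}

(i) Write $\sigma_q,\gamma_q,\eta_q$ for the parameters of the absolute loss at proportion $q$. Put $t=1/\sigma_q$ and $\lambda=\gamma_q/\sigma_q$. On $\{W_m=1\}$, the variable $H_m(g)/\sigma_q$ is $g-t\eps$ clipped to $[-\lambda,\lambda]$. By Stein's formula, \eqref{eq:sys} reads $A(t,\lambda)=B(t,\lambda)=1/(q\delta)$, where
\[
B(t,\lambda)=\PP(|G-t\eps|<\lambda),\qquad A(t,\lambda)=\E\min\{(G-t\eps)^2,\lambda^2\}=\int_0^\lambda2s\{1-B(t,s)\}\,ds .
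\]
Let $\phi$ be the standard normal density. For $t>0$, the variables $\eps\phi(t\eps\pm\lambda)$ are bounded, locally uniformly in $(t,\lambda)$. So $A$ and $B$ are $C^1$ on $(0,\infty)^2$. We have
\[
\partial_tB=\E[\eps\{\phi(t\eps+\lambda)-\phi(t\eps-\lambda)\}]<0,\qquad \partial_\lambda B>0,\qquad\partial_tA>0,\qquad\partial_\lambda A>0 .
\]
The Jacobian $\partial_tA\,\partial_\lambda B-\partial_\lambda A\,\partial_tB$ is therefore positive. The inverse function theorem and the uniqueness of the solution give $\sigma_q^2=\mathcal R_{\rm full}+O(1-q)$ as $q\uparrow1$.

Next, $F_{12}=qF_{11}$. By \eqref{eq:Fprime}, with $I=(t\eps-\lambda,t\eps+\lambda)$,
\[
F_{11}'(\eta)=1-q\delta\,\PP(G\in I,\ \tilde G\notin I).
\]
On the event in this formula, $(G+\tilde G)/2$ is within $|G-\tilde G|/2$ of an endpoint of $I$. The variables $(G\pm\tilde G)/2$ are independent with variances $(1\pm\eta)/2$. For $\eta\ge0$, the event thus has probability at most
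\[
4\cdot\frac{1}{\sqrt{\pi(1+\eta)}}\cdot\sqrt{\frac{1-\eta}{\pi}}\le2\sqrt{1-\eta}.
\]
Integrating from $\eta$ to $1$ gives $F_{11}(\eta)\le\eta+2\delta(1-\eta)^{3/2}$. If $\eta_q\ge1/2$, the equation $\eta_q=qF_{11}(\eta_q)$ then yields $(1-q)/2\le2\delta(1-\eta_q)^{3/2}$, that is,
\[
1-\eta_q\ge\Bigl(\frac{1-q}{4\delta}\Bigr)^{2/3}.
\]
This bound also holds if $\eta_q<1/2$, because $4^{-2/3}<1/2$. Part (i) follows from $\mathcal R_M(q)\le\mathcal R_2(q)=\sigma_q^2\{1-(1-\eta_q)/2\}$.

(ii) The vector $\hbb_m/\tau$ solves \eqref{eq:est} with noise $\eps$ and loss $\rho_\tau(x)=\rho(\tau x)/\tau$. By convexity, $\rho'(x)\to\pm1$ as $x\to\pm\infty$. Given $\zeta>0$, choose $K$ such that $|\rho'(x)-\operatorname{sign}x|\le\zeta$ for $|x|>K$. Then, for all $y$ and $u$,
\[
\bigl|\{\rho_\tau(y-u)-\rho_\tau(y)\}-\{|y-u|-|y|\}\bigr|\le\zeta|u|+2K/\tau .
\]
The limits do not depend on the law of the design, so we take it Gaussian. Its operator norm is then at most $3\sqrt n$ with high probability. Fix $\epsilon$, and let $\mL_m$, $\Delta$ and $\bb_m^\circ$ refer to the absolute loss. For $\zeta$ small and then $\tau$ large, the centered objective built from $\rho_\tau$ satisfies \eqref{eq:close} with high probability. By \eqref{eq:para}, $\|\hbb_m/\tau-\bb_m^\circ\|^2\le8\epsilon$ with high probability. It follows that $\mathcal R_2(q)/\tau^2$ and $\mathcal R_{\rm full}/\tau^2$ converge, as $\tau\to\infty$, to their values for the absolute loss with noise $\eps$. Part (i) and $\mathcal R_M\le\mathcal R_2$ complete the proof. \qed

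\section{Auxiliary lemmas}\label{sec:aux}

The notation of Section~\ref{sec:proof} remains in force. We drop the index $m$ when only one estimator is involved. We assume $p\le n$ and put $\kappa_n=\|\bth\|_\infty^{1/2}$, so that $n^{-1/4}\le\kappa_n\to0$.

\subsection{The scalar system}

In the next lemma, $Z$ stands for the contribution of the large coordinates of a vector $\bb$ to $\bx_i^\top\bb$.

\begin{lemma}\label{lem:rigid}
Let $(a,\sigma,\gamma)$ solve \eqref{eq:sys2}, and let $\mu=\E L(u(G))$. For $a'\in\R$, $t\ge0$, and a centered square-integrable $Z$ independent of $(\omega,G)$, put
\[
\Gamma(a',t,Z)=\E\bigl[\env_{t\gamma}L(a'U+t\sigma G+Z)\bigr]-\frac{t\sigma^2}{2\delta\gamma}.
\]
Then $\Gamma(a',t,Z)\ge\mu$, and equality implies $a'=a$, $t=1$ and $Z=0$ almost surely. Moreover, $\Gamma$ is jointly continuous in $a'$, $t$ and the law of $Z$, for the $2$-Wasserstein distance.
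\end{lemma}

\begin{proof}
For $\lambda\ge0$ we have
\begin{equation}\label{eq:dual}
\env_\lambda L(x)=\sup_s\{sx-L^*(s)-\lambda s^2/2\},
\end{equation}
and $s$ attains the supremum if and only if $s\in\partial L(x-\lambda s)$. The domain of $L^*$ lies in $[-W,W]$. So the envelope is $W$-Lipschitz in $x$ and $W^2/2$-Lipschitz in $\lambda$, which gives continuity.

Let $S=H(G)/\gamma\in\partial L(u(G))$. By \eqref{eq:sys2},
\[
\E[SU]=0,\qquad \sigma\E[SG]=\gamma\E[S^2]=\sigma^2/(\delta\gamma).
\]
Hence $\E[Su(G)]=0$, and Fenchel's equality gives $\E L^*(S)=-\mu$. Taking $s=S$ in \eqref{eq:dual} and using $\E[SZ]=0$, we obtain $\Gamma\ge\mu$.

Suppose that equality holds, and put $c=a'-ta$. Then $S\in\partial L(tu(G)+cU+Z)$ almost surely. The graph of $\partial L$ is closed and is parametrized continuously by $g\mapsto(u(g),H(g)/\gamma)$. By Fubini's theorem, for almost every $\omega$,
\begin{equation}\label{eq:incl}
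\partial L(x)\subset\partial L(tx+cU+z)\qquad\text{for all $x\in\R$ and all $z$ in the support of $Z$.}
\end{equation}
Each set $\{x':s\in\partial L(x')\}$ is an interval, and $0$ is in the convex hull of the support of $Z$. So \eqref{eq:incl} also holds for $z=0$. A convex function with a common subgradient at two points is affine between them. Thus $L$ is affine between $x$ and $tx+cU+z$ for every $x$.

If $t\ne1$, take $z=0$. Then $L$ is affine on each side of the point $cU/(1-t)$, which contradicts \eqref{eq:P} on $\{W>0\}$. So $t=1$. If $cU+z\ne0$, then $L$ is affine on $\R$, which is again impossible on $\{W>0\}$. Taking $z=0$ gives $c=0$, and then the support of $Z$ is $\{0\}$.
\end{proof}

\begin{lemma}\label{lem:exist}
Under Assumption~\ref{as:robust} or~\ref{as:logistic}, the system \eqref{eq:sys2} has a unique solution in $\R\times(0,\infty)^2$. In robust regression $a=0$, and $(\sigma,\gamma)$ is the unique solution of \eqref{eq:sys}.
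\end{lemma}

\begin{proof}
Let $h$ range over the square-integrable functions of $(\omega,G)$, with norm $\|h\|_{L^2}$. We minimize $\Lambda=\E L(u)$, where $u=aU+\sigma G-h$, over the closed convex cone
\[
\mathcal C=\{(a,\sigma,h):\sqrt\delta\,\|h\|_{L^2}\le\sigma\}.
\]
The function $\Lambda$ is convex and Lipschitz. We record two facts about points of $\mathcal C$.
\begin{enumerate}
\item[(R)] In robust regression, suppose that $u=\xi$ on $\{W>0\}$, where $\xi=0$ or $\xi=\eps$. Then $\sigma^2/\delta\ge\E h^2\ge q(a^2+\sigma^2+\E\xi^2)$. Since $q\delta>1$, this is impossible for $\xi=\eps$, and it forces $a=\sigma=0$ for $\xi=0$.
\item[(B)] In the binary model, suppose that $(2Y-1)u\ge0$ on $\{W>0\}$. The variable $(2Y-1)G$ is standard normal and independent of $\omega$, so $\sigma^2/\delta\ge\E h^2\ge q\E[(\sigma G+a(2Y-1)U)_-^2]$. Since $q\delta>\delta_\infty$, this forces $\sigma=0$. Then $a=0$, because $(2Y-1)U$ takes both signs.
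\end{enumerate}

\emph{Existence of a minimizer.} Suppose that the closed convex set $\mathcal C\cap\{\Lambda\le0\}$, which contains the origin, is unbounded. Divide an unbounded sequence in it by $|a|+\sigma$ and take a weak limit. This gives a point with $|a|+\sigma=1$ all of whose positive multiples lie in the set. By dominated convergence, this point satisfies $\E[W\lim_{\lambda\to\infty}\ell_Y(\lambda u)/\lambda]\le0$. The inner limit is nonnegative. It vanishes only if $u=0$ in robust regression, and only if $(2Y-1)u\ge0$ in the binary model. This contradicts (R) or (B). So the set is weakly compact, and a minimizer $(a,\sigma,h)$ exists.

\emph{The minimizer solves the system.} Since $\Lambda$ is convex and continuous, the optimality condition provides $S$ with $S\in\partial L(u)$ almost surely and
\[
\E[S(a'U+\sigma'G-h')]\ge\E[Su]\qquad\text{for all }(a',\sigma',h')\in\mathcal C .
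\]
As $\mathcal C$ is a cone, it follows that
\[
\E[Su]=0,\qquad\E[SU]=0,\qquad\E[SG]\ge\|S\|_{L^2}/\sqrt\delta .
\]
If $S=0$, then $u$ minimizes $\ell_Y$ on $\{W>0\}$. This means $u=\eps$ or $(2Y-1)u>0$ there, which (R) and (B) exclude. If $\sigma=0$, then $u=aU$, and $S=L'(aU)$ by \eqref{eq:P}. This variable is independent of $G$, which forces $S=0$. Hence $S\ne0$ and $\sigma>0$. Now
\[
\sigma\|S\|_{L^2}/\sqrt\delta\le\sigma\E[SG]=\E[Sh]\le\|S\|_{L^2}\|h\|_{L^2}\le\sigma\|S\|_{L^2}/\sqrt\delta .
\]
Equality holds throughout. So $h=\gamma S$ for some $\gamma>0$, with $\delta\E h^2=\sigma^2$ and $\delta\E[Gh]=\sigma$. The identity $u+\gamma S=aU+\sigma G$ says that $u=\prox[\gamma L](aU+\sigma G)$. Thus \eqref{eq:sys2} holds.

\emph{Uniqueness.} Let $(\tilde a,\tilde\sigma,\tilde\gamma)$ be a second solution, with associated $\tilde u,\tilde H,\tilde\mu$, and put $t=\tilde\sigma/\sigma$. By the definition of the envelope,
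\[
\env_{t\gamma}L(\tilde aU+\tilde\sigma G)\le L(\tilde u(G))+\tilde H(G)^2/(2t\gamma).
\]
Taking expectations gives $\mu\le\Gamma(\tilde a,t,0)\le\tilde\mu$. By symmetry $\mu=\tilde\mu$, so Lemma~\ref{lem:rigid} gives $\tilde a=a$ and $\tilde\sigma=\sigma$. The displayed inequality is then an equality almost surely, so $\tilde H=H$. Finally $\tilde\gamma=\gamma$ by \eqref{eq:sup}.

In robust regression, $\sigma U-aG$ is independent of $(aU+\sigma G,W,Y)$, and hence of $H(G)$. So $0=\E[(\sigma U-aG)H(G)]=-a\sigma/\delta$. Conversely, when $a=0$ the third equation in \eqref{eq:sys2} holds automatically.
\end{proof}

\subsection{Truncation and comparison with a Gaussian design}

Let $\bg_i\sim N(0,\bm I_p)$ be iid and independent of the data and the weights. Generate $\tilde y_i$ from $\bg_i$ in the same way as $y_i$ is generated from $\bx_i$, and put $\tilde\omega_i=(\bW_i',\bg_i^\top\bth,\tilde y_i)$. The $\tilde\omega_i$ are iid copies of $\omega$. For $T>0$, let $[u]_T$ be $u$ clipped to $[-T,T]$, and define the truncated loss
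\[
L^T(u)=\min(W,T)\{\ell_Y([u]_T)-\ell_Y(0)\}.
\]
It is admissible and bounded by $T^2$. A subscript $i$ indicates a function built from $\omega_i$, and an added tilde indicates one built from $\tilde\omega_i$.

\begin{lemma}\label{lem:trunc}
(a) Let $\bz_1,\dots,\bz_n\in\R^d$, with $d\le2n$, have independent centered entries of variance at most $v^2$. For every deterministic $\bm\lambda\in[0,\infty)^n$,
\[
\E\sup_{\|\bb\|\le1}\frac1n\sum_{i=1}^n\lambda_i|\bz_i^\top\bb|\le\frac{4v\|\bm\lambda\|}{\sqrt n}.
\]
(b) For each $R>0$ there is a function $\zeta(T)$, tending to $0$ as $T\to\infty$, such that for all $n$,
\[
\E\sup_{\|\bb\|\le R}\frac1n\sum_{i=1}^n|L_i-L_i^T|(\bx_i^\top\bb)\le\zeta(T).
\]
The same holds for $\tilde L_i$ with the rows $(\bx_i,\bg_i)\in\R^{2p}$ in place of $\bx_i$.
\end{lemma}

\begin{proof}
(a) For fixed $\bb$, the mean is at most $v\|\bm\lambda\|/\sqrt n$. Symmetrization and the contraction principle \cite[Chapters 4 and 6]{LT91} bound the expected supremum of the centered process by $2n^{-1}\E\|\sum_i\pm\lambda_i\bz_i\|$, with independent random signs. This is at most $2v\sqrt d\,\|\bm\lambda\|/n$, and $1+2\sqrt2<4$.

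(b) Whatever the response, for $K\le T$ we have
\[
|L-L^T|(u)\le(W-T)_+|u|+W(|u|-T)_+\le2(W-K)_+|u|+K(|u|-T)_+ .
\]
Write each row as $\bz_i'+\bz_i''$, where $\bz_i'$ is obtained by truncating the entries at a level $K'$ and recentering them. The entries of $\bz_i''$ have variance at most $v(K')^2$, and $v(K')\to0$ as $K'\to\infty$ by Assumption~\ref{as:design}. The matrix with rows $\bz_i'$ has independent bounded centered entries, so its expected squared operator norm is at most $C(K')n$ \cite[Theorem 4.4.5]{Ver18}. We also have $(|u'+u''|-T)_+\le|u''|+(u')^2/T$. By (a), the expectation in (b) is therefore at most
\[
8R\,\E[(W-K)_+^2]^{1/2}+4KR\,v(K')+KR^2C(K')/T .
\]
Choose $K$, then $K'$, then $T$ large.
\end{proof}

\begin{lemma}\label{lem:lindeberg}
Let $\bm f$ be a finite vector of admissible functions, and let $\Psi$ be a $C^2$ function. For each $n$, take the following deterministic objects:
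\begin{itemize}
\item a set $J\subset[p]$, with $\|\bth_J\|\to0$;
\item a matrix $\bC\in\R^{p\times M}$ whose rows outside $J$ vanish;
\item a nonempty compact set $\mB\subset\R^{p\times M}$ of matrices whose rows in $J$ vanish, whose entries are at most $\kappa_n$ in absolute value, and whose norms are bounded uniformly in $n$.
\end{itemize}
Then
\[
\E\min_{\bB\in\mB}\Psi\Bigl(\frac1n\sum_{i=1}^n\bm f(\omega_i,\bC^\top\bx_i+\bB^\top\bx_i)\Bigr)
-\E\min_{\bB\in\mB}\Psi\Bigl(\frac1n\sum_{i=1}^n\bm f(\tilde\omega_i,\bC^\top\bx_i+\bB^\top\bg_i)\Bigr)\to0 .
\]
\end{lemma}

The sequence $(J,\bC,\mB)$ is arbitrary, so the convergence is uniform over any families that satisfy these conditions uniformly.

\begin{proof}
Replace $\mB$ by an $\epsilon$-net $\mathcal N\subset\mB$ with $\log|\mathcal N|\le C_\epsilon n$. By Lemma~\ref{lem:trunc}(a), each expectation changes by $O(\epsilon)$. Then replace $\min_{\mathcal N}\Psi$ by $-(\lambda n)^{-1}\log\sum_{\mathcal N}e^{-\lambda n\Psi}$, which changes it by at most $C_\epsilon/\lambda$. It suffices to compare these smoothed minima for fixed $\epsilon$ and $\lambda$.

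Denote the $i$th summands in the statement by $\bm f_i(\bB)$ and $\tilde{\bm f}_i(\bB)$, and exchange them one index at a time. At step $i$, let $\bar{\bm f}(\bB)$ be $1/n$ times the sum of the other $n-1$ current summands. Taylor's formula gives, uniformly,
\[
n\Psi(\bar{\bm f}+\bm f_i/n)=n\Psi(\bar{\bm f})+\nabla\Psi(\bar{\bm f})^\top\bm f_i+O(1/n).
\]
Let $\langle\cdot\rangle$ be the average over $\mathcal N$ with weights proportional to $e^{-\lambda n\Psi(\bar{\bm f}(\bB))}$. Put $e(\bB)=\exp\{-\lambda\nabla\Psi(\bar{\bm f}(\bB))^\top\bm f_i(\bB)\}$, and define $\tilde e(\bB)$ likewise from $\tilde{\bm f}_i$. Step $i$ changes the expected smoothed minimum by
\[
\frac1{\lambda n}\bigl\{\E\log\langle e\rangle-\E\log\langle\tilde e\rangle\bigr\}+O(n^{-2}).
\]
We must show that the term in braces is $o(1)$, uniformly in $i$.

Both $e$ and $\tilde e$ take values in a fixed compact subinterval of $(0,\infty)$. On that interval the logarithm is a uniform limit of polynomials. Let $\E_i$ denote expectation over the variables with index $i$, on which $\langle\cdot\rangle$ and $\bar{\bm f}$ do not depend. Expanding the powers of $\langle e\rangle$, it is enough to show that for each fixed $k$,
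\begin{equation}\label{eq:replica}
\E_i\prod_{l=1}^ke(\bB_l)-\E_i\prod_{l=1}^k\tilde e(\bB_l)\to0,
\end{equation}
uniformly in $\bB_1,\dots,\bB_k\in\mathcal N$ and in the values of $\bar{\bm f}$.

Condition on $(x_{ij})_{j\in J}$, which fixes $\bC^\top\bx_i$, and integrate out the weights and the response. The first product becomes a function of $(\bth^\top\bx_i,\bB_1^\top\bx_i,\dots,\bB_k^\top\bx_i)$. The second becomes the same function with $\bg_i$ in place of $\bx_i$. This function is bounded and Lipschitz with uniform constants; in the binary model this uses the Lipschitz property of $\pi$. Replacing $\bth$ by $\bth_{J^c}$ in both arguments costs $O(\|\bth_J\|)$ in expectation.

The two arguments are now $\sum_{j\notin J}x_{ij}\bv_j$ and $\sum_{j\notin J}g_{ij}\bv_j$, where the vectors $\bv_j\in\R^{1+kM}$ satisfy $\max_j\|\bv_j\|\to0$ and $\sum_j\|\bv_j\|^2=O(1)$. Both are independent of $(x_{ij})_{j\in J}$. Along any subsequence on which their common covariance converges, Assumption~\ref{as:design} and Lindeberg's central limit theorem give them the same Gaussian limit. Their bounded Lipschitz distance thus tends to zero for every sequence of choices. This proves \eqref{eq:replica}.
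\end{proof}

\subsection{Construction of near-minimizers}

\begin{lemma}\label{lem:gauss}
Let $N_1,\dots,N_K$ be iid $N(0,1)$ and independent of a random element $\xi$. Let $Q_k=Q_k(\xi,N_1,\dots,N_{k-1})$, $k\le K$, be orthonormal in $L^2$. Let $\xi_1,\dots,\xi_n$ be iid copies of $\xi$, and let $\bA\in\R^{n\times d}$ be an independent standard Gaussian matrix, with $n/d\to\delta$.

Then, on an enlarged probability space, there are a uniformly distributed orthonormal frame $\bv_1,\dots,\bv_K$ in $\R^d$ and iid vectors $\bz_1,\dots,\bz_K\sim N(0,\bm I_n)$, independent of $(\xi_i)$, such that
\[
\|\bA\bv_k-\bz_k+\delta^{-1/2}\bm Q_k\|=\op(\sqrt n),\qquad\text{where }\bm Q_k=\bigl(Q_k(\xi_i,z_{1i},\dots,z_{k-1,i})\bigr)_{i\in[n]} .
\]
\end{lemma}

\begin{proof}
We construct by induction the vectors $\bv_k$ and $\bz_k$, orthonormal vectors $\be_k\in\R^n$, and a filtration $\mathcal F_k$ to which all of them are adapted. Let $E_k=\{\be_1,\dots,\be_k\}^\perp$ and $V_k=\{\bv_1,\dots,\bv_k\}^\perp$, and write $\Pi$ for orthogonal projections. We maintain two properties:
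\begin{itemize}
\item given $\mathcal F_k$, the map $\Pi_{E_k}\bA\Pi_{V_k}$ is a standard Gaussian matrix from $V_k$ to $E_k$;
\item $\bA^\top\be_j$ lies in the span of $\bv_1,\dots,\bv_j$ for each $j\le k$.
\end{itemize}
Both hold for $k=0$, with $\mathcal F_0$ generated by the $\xi_i$.

At step $k$, the vector $\bm Q_k$ is $\mathcal F_{k-1}$-measurable. Let $\be_k$ be its normalized projection on $E_{k-1}$. If this projection vanishes, take any $\mathcal F_{k-1}$-measurable unit vector of $E_{k-1}$. Define $\varrho_k>0$ and the unit vector $\bv_k$ by
\[
\varrho_k\bv_k=-\Pi_{V_{k-1}}\bA^\top\be_k .
\]
Given $\mathcal F_{k-1}$, the right side is standard Gaussian in $V_{k-1}$. So $\bv_k$ is uniform on the unit sphere of $V_{k-1}$, and $\varrho_k^2/n\to^P1/\delta$.

The remaining block $\Pi_{E_k}\bA\Pi_{V_{k-1}}$ is conditionally independent of $\varrho_k\bv_k$. Hence, given $\mathcal F_{k-1}$ and $\varrho_k\bv_k$, the vector $\Pi_{E_k}\bA\bv_k$ and the matrix $\Pi_{E_k}\bA\Pi_{V_k}$ are independent and standard Gaussian. Define $\bz_k$ by adding to $\Pi_{E_k}\bA\bv_k$ a fresh standard Gaussian vector of $E_k^\perp$. Then $\bz_k\sim N(0,\bm I_n)$ is independent of $\mathcal F_{k-1}$. Both properties persist when $\mathcal F_k$ is generated by $\mathcal F_{k-1}$, $\varrho_k\bv_k$ and $\bz_k$.

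For $j<k$ we have $\be_j^\top\bA\bv_k=0$, so
\[
\bA\bv_k=\Pi_{E_k}\bz_k-\varrho_k\be_k .
\]
Here $\|\bz_k-\Pi_{E_k}\bz_k\|=\Op(1)$. The law of large numbers gives $\bm Q_j^\top\bm Q_k/n\to^P\mathbb I\{j=k\}$, and therefore $\|\sqrt n\,\be_k-\bm Q_k\|=\op(\sqrt n)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cand}]
\emph{A recursion for the limiting variables.} Let $N_0,N_1,\dots$ be iid $N(0,1)$ and independent of $\omega$. Put $\xi=(\omega,N_0)$ and $G_m^0=N_0$. In round $l=0,1,\dots$, apply the Gram--Schmidt process in $L^2$ to $H_1(G_1^l),\dots,H_M(G_M^l)$. Each round extends the orthonormal list $Q_1,Q_2,\dots$ of the earlier rounds and skips any variable already in its span. Then write
\[
\frac{\sqrt\delta}{\sigma_m}H_m(G_m^l)=\sum_kc_{mk}^lQ_k,\qquad\text{and set}\qquad G_m^{l+1}=\sum_kc_{mk}^lN_k .
\]
Each $Q_k$ depends only on $\xi,N_1,\dots,N_{k-1}$. The $G_m^l$ are jointly Gaussian and independent of $\omega$. By induction and \eqref{eq:sys2}, they have unit variance, and
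\[
\E[G_m^{l+1}G_{m'}^{l'+1}]=F_{mm'}\bigl(\E[G_m^lG_{m'}^{l'}]\bigr).
\]
Proposition~\ref{prop:eta} gives $\E[G_m^lG_{m'}^l]\to\eta_{mm'}$ and $\E[G_m^{l+1}G_m^l]\to\eta_{mm}=1$ as $l\to\infty$. Define $\bu^l\in\R^M$ by
\[
u_m^l=a_mU+\sigma_mG_m^{l+1}-H_m(G_m^l)=u_m(G_m^l)+\sigma_m(G_m^{l+1}-G_m^l).
\]
Then $\E f(\omega,\bu^l)\to\E f(\omega,\bu^\star)$ for every admissible $f$.

\emph{The Gaussian design.} Fix $l$ and $T$. Let $\bA$ be the matrix with rows $\bg_i$, restricted to $\bth^\perp$. It is independent of the $\tilde\omega_i$. Apply Lemma~\ref{lem:gauss} to the $Q_k$ created up to round $l$, with $\xi_i$ made of $\tilde\omega_i$ and a fresh standard normal variable. Let $\tilde\bB$ have columns $\tilde\bb_m=a_m\bth+\sigma_m\sum_kc_{mk}^l\bv_k$. These columns satisfy
\begin{equation}\label{eq:gram}
\bth^\top\bb_m=a_m,\qquad\bb_m^\top\bP\bb_{m'}=\sigma_m\sigma_{m'}\E[G_m^{l+1}G_{m'}^{l+1}].
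\end{equation}
Up to an error of total Euclidean norm $\op(\sqrt n)$, the pairs $(\tilde\omega_i,\tilde\bB^\top\bg_i)$ are iid copies of $(\omega,\bu^l)$.

A uniform unit vector of $\bth^\perp$ has largest entry $\Op(\sqrt{(\log n)/n})$. So the entries of $\tilde\bB$ are at most $\kappa_n$ in absolute value with high probability. A uniform $K$-frame of $\bth^\perp$ can also be coupled, within $\op(1)$, with $K$ independent $N(0,\bm I_p/p)$ vectors, by projecting and orthonormalizing the latter. By Chebyshev's inequality, there is thus a deterministic sequence $\epsilon_n\to0$ such that $\bB=\tilde\bB$ satisfies, with high probability,
\begin{equation}\label{eq:coord}
\Bigl|\bar\chi(\bB)-\frac1p\sum_{j=1}^p\E\chi_j((\sigma_mG_m^{l+1})_m)\Bigr|\le\epsilon_n .
\end{equation}

\emph{Transfer to the actual design.} Let $\mB$ be the deterministic compact set of matrices that satisfy \eqref{eq:gram} and \eqref{eq:coord} and have entries bounded by $\kappa_n$. Let $\bm f$ consist of $f$ and the $M$ functions $L_m^T(u_m)$, and put $\Psi(\bz)=\|\bz-\E\bm f(\omega,\bu^l)\|^2$. Apply Lemma~\ref{lem:lindeberg} with $J=\emptyset$. The Gaussian minimum is bounded, and evaluating at $\tilde\bB$ shows that it tends to zero in probability. So the minimum for the actual design tends to zero in mean. A measurable minimizer $\bB^{l,T}\in\mB$ therefore satisfies
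\[
\frac1n\sum_{i=1}^n\bm f(\omega_i,(\bB^{l,T})^\top\bx_i)\to^P\E\bm f(\omega,\bu^l).
\]
By Lemma~\ref{lem:trunc}(b), replacing $L_m^T$ by $L_m$ on the left costs at most $\zeta(T)$ in mean. Also, $\E L_m^T(u_m^l)\to\mu_m$ as $l\to\infty$ and then $T\to\infty$. A diagonal choice of $l$ and $T$, growing slowly enough with $n$, gives $\bB^\circ$.
\end{proof}

\subsection{A lower bound on the loss away from the limiting sphere}

We use Gordon's inequality \cite{Gor85} in the following form; see also \cite{TOH15}. Let $\bA\in\R^{n\times d}$, $\bz\in\R^n$, $\bh\in\R^d$ and $z_0\in\R$ have iid $N(0,1)$ entries. For a compact $\mathcal S\subset\R^n$, a continuous $w:\mathcal S\to\R$ and $\sigma'\ge0$,
\begin{equation}\label{eq:gordon}
\E\min_{\|\be\|=1}\max_{\bs\in\mathcal S}\bigl\{\sigma'(\bs^\top\bA\be+z_0\|\bs\|)+w(\bs)\bigr\}
\ge\E\max_{\bs\in\mathcal S}\bigl\{\sigma'(\bs^\top\bz-\|\bs\|\|\bh\|)+w(\bs)\bigr\}.
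\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
Put $R=r+1$ and $\mathcal D=\{\bb:\|\bb\|\le R,\ |\|\bb\|^2-r^2|\ge\epsilon\}$.

\emph{Separating the large coordinates.} For $\bb\in\mathcal D$, let $J=\{j:|b_j|>\kappa_n\}$. Then
\[
|J|\le R^2/\kappa_n^2\le R^2\sqrt n,\qquad\|\bth_J\|^2\le|J|\,\|\bth\|_\infty^2\le R^2\kappa_n^2\to0 .
\]
Round the entries of $\bb_J$ and the numbers $\bth^\top\bb_{J^c}$ and $\|\bP\bb_{J^c}\|$ toward zero, to multiples of $1/n$. Call the results $\bc$, $a'$ and $\sigma'$, and call $\iota=(J,\bc,a',\sigma')$ the label of $\bb$. The points of $\mathcal D$ have $\exp(O(\sqrt n\log n))$ labels in total. We have $\|\bb_J-\bc\|\le Rn^{-3/4}$, so for large $n$ every label satisfies
\begin{equation}\label{eq:off}
\bigl|(a')^2+(\sigma')^2+\|\bc\|^2-r^2\bigr|\ge\epsilon/2 .
\end{equation}
Let $\mB_\iota$ be the set of vectors $\bb'$ with
\[
\bb_J'=0,\quad\|\bb'\|\le R,\quad\|\bb'\|_\infty\le\kappa_n,\quad|\bth^\top\bb'-a'|\le1/n,\quad\bigl|\|\bP\bb'\|-\sigma'\bigr|\le1/n .
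\]
It contains $\bb_{J^c}$ for every $\bb$ with label $\iota$. Define
\[
V_\iota^T=\min_{\bb'\in\mB_\iota}\frac1n\sum_{i=1}^nL_i^T(\bx_i^\top\bc+\bx_i^\top\bb'),\qquad
\tilde V_\iota=\min_{\bb'\in\mB_\iota}\frac1n\sum_{i=1}^n\tilde L_i(\bx_i^\top\bc+\bg_i^\top\bb').
\]
By Lemma~\ref{lem:trunc}, applied with radius $2R$, we have $\min_{\mathcal D}\mL\ge\min_\iota V_\iota^T-\Xi_T-\op(1)$, where $\Xi_T\ge0$ and $\E\Xi_T\le\zeta(T)$.

Changing one pair $(\bx_i,\omega_i)$ changes $V_\iota^T$ by at most $2T^2/n$. The bounded differences inequality and a union bound over the labels give $\max_\iota|V_\iota^T-\E V_\iota^T|\to^P0$. Lemma~\ref{lem:lindeberg} with $\Psi(z)=z$, followed by Lemma~\ref{lem:trunc}(b), gives $\E V_\iota^T\ge\E\tilde V_\iota-\zeta(T)-o(1)$ uniformly in $\iota$. Thus, for each fixed $T$,
\begin{equation}\label{eq:reduce}
\min_{\mathcal D}\mL\ge\min_\iota\E\tilde V_\iota-\zeta(T)-\Xi_T-\op(1).
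\end{equation}

\emph{The Gaussian lower bound.} Fix a label, and put $t=\sigma'/\sigma$ and $d_i=\bx_i^\top\bc+a'\bg_i^\top\bth$. Every $\bb'\in\mB_\iota$ is within $2/n$ of $a'\bth+\sigma'\be$ for some unit vector $\be\in\bth^\perp$. Let $\bA$ again be the Gaussian design restricted to $\bth^\perp$. It is independent of $(d_i,\tilde L_i)_{i\in[n]}$, and Lemma~\ref{lem:trunc}(a) gives
\[
n\E\tilde V_\iota\ge\E\min_{\|\be\|=1}\sum_{i=1}^n\tilde L_i(d_i+\sigma'(\bA\be)_i)-O(1).
\]
Condition on $(d_i,\tilde\omega_i)_{i\in[n]}$, and let $w(\bs)=\sum_i\{s_id_i-\tilde L_i^*(s_i)\}$. The last sum equals $\sup_{\bs}\{\sigma'\bs^\top\bA\be+w(\bs)\}$.

Apply \eqref{eq:gordon} on compact boxes that increase to the product of the domains of the $\tilde L_i^*$. The function $w$ is continuous on each box, since a closed convex function of one variable is continuous on compact subintervals of its domain. On these boxes $|s_i|\le W_i'$, so removing the term in $z_0$ costs $O(\sqrt n)$ in expectation. Monotone convergence yields
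\[
n\E\tilde V_\iota\ge\E\sup_{\bs}\bigl\{\sigma'\bs^\top\bz-\sigma'\|\bs\|\|\bh\|+w(\bs)\bigr\}-O(\sqrt n).
\]
Now use
\[
\sigma'\|\bs\|\|\bh\|\le\frac{t\gamma}2\|\bs\|^2+\frac{t\sigma^2}{2\gamma}\|\bh\|^2 .
\]
The supremum then separates over $i$ and is evaluated by \eqref{eq:dual}. Since $\E\|\bh\|^2/n=(p-1)/n\to1/\delta$, we obtain, uniformly in $\iota$,
\begin{equation}\label{eq:Gammabound}
\E\tilde V_\iota\ge\Gamma(a',t,Z_\iota)-o(1),\qquad\text{where $Z_\iota$ has the law of $\bx_1^\top\bc$.}
\end{equation}

\emph{A uniform gap.} The variables $Z_\iota^2$ are uniformly integrable over all labels and all $n$. Indeed, the truncation in the proof of Lemma~\ref{lem:trunc} splits $Z_\iota$ into a part with bounded fourth moment and a part with variance at most $R^2v(K')^2$.

Suppose that $\Gamma(a',t,Z_\iota)\to\mu$ along some sequence of labels with $n\to\infty$. Along a subsequence, $a'$ and $t$ converge, and $Z_\iota$ converges in the $2$-Wasserstein distance to a centered variable. By Lemma~\ref{lem:rigid}, the three limits are $a$, $1$ and $0$. Then $\|\bc\|^2=\E Z_\iota^2\to0$ and $(a')^2+(\sigma')^2\to r^2$, which contradicts \eqref{eq:off}.

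By \eqref{eq:Gammabound}, there is therefore $\Delta>0$ with $\min_\iota\E\tilde V_\iota\ge\mu+4\Delta$ for all large $n$. This $\Delta$ does not depend on $T$. Whenever $\zeta(T)\le\Delta$, inequality \eqref{eq:reduce} and Markov's inequality give
\[
\limsup_{n\to\infty}\PP\Bigl(\min_{\mathcal D}\mL<\mu+\Delta\Bigr)\le\zeta(T)/\Delta .
\]
Letting $T\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}

The joint limit of reweighted unregularized M-estimators is governed by one scalar system for each estimator and one fixed-point equation for each pair. This description does not depend on the law of the independent design entries, and it holds for non-smooth losses and for the bootstrap.

Several questions remain. Our argument gives no rate of convergence and keeps $M$ fixed. The risk estimate \eqref{eq:etahat}--\eqref{eq:sigmahat} is proved only for differentiable losses; for the absolute loss, the natural candidate replaces $\bpsi_m$ by a solution of the dual linear program. It would also be useful to extend the method to the penalized ensembles of \cite{KPD24}.

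\begin{thebibliography}{MRSY19}

\bibitem[BK23]{BK23} P.~C. Bellec and T.~Koriyama. Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators. arXiv:2312.13254, 2023.

\bibitem[BK24]{BK24} P.~C. Bellec and T.~Koriyama. Asymptotics of resampling without replacement in robust and logistic regression. arXiv:2404.02070, 2024.

\bibitem[BM11]{BM11} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory}, 57, 2011.

\bibitem[Bol14]{Bol14} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 325, 2014.

\bibitem[BY02]{BY02} P.~B\"uhlmann and B.~Yu. Analyzing bagging. \emph{Ann. Statist.}, 30, 2002.

\bibitem[CS20]{CS20} E.~J. Cand\`es and P.~Sur. The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. \emph{Ann. Statist.}, 48, 2020.

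\bibitem[CVD+24]{CVD24} L.~Clart\'e, A.~Vandenbroucque, G.~Dalle, B.~Loureiro, F.~Krzakala and L.~Zdeborov\'a. Analysis of bootstrap and subsampling in high-dimensional regularized regression. arXiv:2402.13622, 2024.

\bibitem[DM16]{DM16} D.~Donoho and A.~Montanari. High dimensional robust M-estimation: asymptotic variance via approximate message passing. \emph{Probab. Theory Related Fields}, 166, 2016.

\bibitem[EK18]{EK18} N.~El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probab. Theory Related Fields}, 170, 2018.

\bibitem[EKB+13]{EKB13} N.~El Karoui, D.~Bean, P.~J. Bickel, C.~Lim and B.~Yu. On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci.}, 110, 2013.

\bibitem[EKP18]{EKP18} N.~El Karoui and E.~Purdom. Can we trust the bootstrap in high-dimensions? The case of linear models. \emph{J. Mach. Learn. Res.}, 19, 2018.

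\bibitem[Gor85]{Gor85} Y.~Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.}, 50, 1985.

\bibitem[Han24]{Han24} Q.~Han. Entrywise dynamics and universality of general first order methods. arXiv:2406.19061, 2024.

\bibitem[HS23]{HS23} Q.~Han and Y.~Shen. Universality of regularized regression estimators in high dimensions. \emph{Ann. Statist.}, 51, 2023.

\bibitem[KB25]{KB25} T.~Koriyama and P.~C. Bellec. Phase transitions for the existence of unregularized M-estimators in single index models. \emph{ICML}, 2025. arXiv:2501.03163.

\bibitem[KPD+24]{KPD24} T.~Koriyama, P.~Patil, J.-H. Du, K.~Tan and P.~C. Bellec. Precise asymptotics of bagging regularized M-estimators. arXiv:2409.15252, 2024.

\bibitem[LT91]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[MRSY19]{MRSY19} A.~Montanari, F.~Ruan, Y.~Sohn and J.~Yan. The generalization error of max-margin linear classifiers. arXiv:1911.01544, 2019.

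\bibitem[MS22]{MS22} A.~Montanari and B.~Saeed. Universality of empirical risk minimization. \emph{COLT}, 2022. arXiv:2202.08832.

\bibitem[OT18]{OT18} S.~Oymak and J.~A. Tropp. Universality laws for randomized dimension reduction, with applications. \emph{Inf. Inference}, 7, 2018.

\bibitem[PDK23]{PDK23} P.~Patil, J.-H. Du and A.~K. Kuchibhotla. Bagging in overparameterized learning: risk characterization and risk monotonization. \emph{J. Mach. Learn. Res.}, 24, 2023.

\bibitem[SC19]{SC19} P.~Sur and E.~J. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{Proc. Natl. Acad. Sci.}, 116, 2019.

\bibitem[Ste26]{Ste26} P.~Sterzinger. Proportional-limit asymptotics for Diaconis--Ylvisaker-penalised logistic regression with fitted intercept. arXiv:2609.09831, 2026.

\bibitem[TAH18]{TAH18} C.~Thrampoulidis, E.~Abbasi and B.~Hassibi. Precise error analysis of regularized M-estimators in high dimensions. \emph{IEEE Trans. Inform. Theory}, 64, 2018.

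\bibitem[TOH15]{TOH15} C.~Thrampoulidis, S.~Oymak and B.~Hassibi. Regularized linear regression: a precise analysis of the estimation error. \emph{COLT}, 2015.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[YLTL26]{YLTL26} C.~Yaakoubi, C.~Louart, M.~Tiomoko and Z.~Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146, 2026.

\bibitem[ZLTL26]{ZLTL26} T.~Zhang, C.~Louart, M.~Tiomoko and Z.~Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754, 2026.

\end{thebibliography}

\end{document}
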